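\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\begin{document}
\title{The Salesman's Four-Thirds Tours Beyond Half-Integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The integrality gap of the subtour relaxation of the metric Travelling Salesman Problem is conjectured to be $4/3$. For arbitrary costs, the main classes of LP solutions known to satisfy this bound are the triangle points and the half-integer cycle cut instances. Jin, Klein and Williamson asked whether these two classes can be unified, and whether half-integrality can be dropped.

We prove the bound $4/3$ for a recursively defined class that contains both, and in which the entries may be arbitrary. This answers the first question. It answers the second except for one local configuration, which cannot occur at half-integer points. The class contains vertices of the subtour polytope with exponentially large denominators, and the bound is tight for it. The full conjecture, including its half-integer case, is not proved here.

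The proof passes a random colouring by $\mathbb{Z}_2^2$ down a hierarchy of tight cuts, and reads off three tours from it.
\end{abstract}

\section{Introduction}

Let $K_n=(V_n,E_n)$ be the complete graph, $n\ge3$. For $S\subseteq V_n$, let $\delta(S)$ be the set of edges with exactly one end in $S$, and $E[S]$ the set of edges with both ends in $S$. We call $x(F):=\sum_{e\in F}x_e$ the \emph{value} of $F$. The \emph{subtour polytope} is
\[
S^n:=\{x\in\mathbb{R}_+^{E_n}:\ x(\delta(v))=2\ (v\in V_n),\quad x(\delta(S))\ge2\ (\emptyset\ne S\subsetneq V_n)\}.
\]
A \emph{tour} is a connected spanning multigraph with all degrees even. Let $T^n$ be the convex hull of the multiplicity vectors of tours. Adding two copies of an edge to a tour gives a tour, so $T^n$ is closed upwards.

If $\rho x\in T^n$ and $c$ is a metric, shortcutting gives a Hamiltonian cycle of cost at most $\rho\,cx$. The conjecture that the integrality gap is $4/3$ is equivalent to the following statement \cite{Go,CV}.

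\begin{conjecture}\label{conj}
For every $x\in S^n$ we have $\frac43x\in T^n$.
\end{conjecture}

The factor $3/2$ is due to Wolsey \cite{Wo}. Karlin, Klein and Oveis Gharan \cite{KKO} lowered it by $10^{-36}$, and Klein and Taziki \cite{KT} obtained $1.49776$ for half-integer points. Boyd and Seb\H{o} \cite{BS} proved $10/7$ for the half-integer points whose $\frac12$-edges form disjoint squares.

The factor $4/3$ was proved by Boyd and Carr \cite{BC} for \emph{triangle points}, the half-integer points whose $\frac12$-edges form disjoint triangles. Jin, Klein and Williamson \cite{JKW} proved it for half-integer \emph{cycle cut instances}. Here a set $S$ is \emph{tight} if $x(\delta(S))=2$, and $x$ is a cycle cut instance if every tight set with at least two nodes can be partitioned into two tight sets. The bound is also known when $x$ has at most $n+6$ nonzero entries \cite{VVBM}.

Two of the questions raised in \cite{JKW} are whether their theorem extends to cycle cut instances that are not half-integer, and whether one class with gap $4/3$ captures both their instances and the triangle points. We now define such a class. Fix $x\in S^n$ and discard the edges of value $0$. A tight set $S$ with $|S|\ge2$ will come with a partition of $\delta(S)$ into two \emph{sides}, each of value $1$.

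A \emph{chain} on a tight set $S$ is a partition of $S$ into tight \emph{members} $S_1,\dots,S_k$, $k\ge2$, with the following property. Put $S_0:=S_{k+1}:=V_n\setminus S$, and let the \emph{link} $L_i$ be the set of edges between $S_i$ and $S_{i+1}$. Then $x(L_i)=1$ for $i=0,\dots,k$. It follows that $\delta(S_i)=L_{i-1}\cup L_i$. The sides of $S$ are $L_0$ and $L_k$.

Let $Q$ be a connected loopless multigraph, cubic or $4$-regular, with a cyclic order of the edges at each node. A \emph{$Q$-frame} is a partition of $V_n$ into tight \emph{parts} $S_h$, $h\in E(Q)$, together with a partition of the edges between different parts into \emph{bundles}. For each node $v$ of $Q$ and each two edges $h,h'$ consecutive at $v$ there is one bundle, possibly empty, of edges between $S_h$ and $S_{h'}$. The two bundles at $v$ that belong to $S_h$ must have total value $1$,  and their union is the side of $S_h$ at $v$. Thus bundles have value $\frac12$ if $Q$ is cubic. If $Q$ is $4$-regular, their values around a node are $a,1-a,a,1-a$ for some $a\in[0,1]$.

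A \emph{hierarchy} on a tight set $S$ is defined recursively. A single node has the trivial hierarchy. Otherwise a hierarchy consists of one of the following, and of a hierarchy on each member.
\begin{itemize}
\item[(i)] A chain on $S$.
\item[(ii)] A $Q$-frame, with $Q$ simple, cubic and $3$-connected, in which $V_n\setminus S$ is a part $S_r$. The members are the other parts, and the sides of $S$ are those of $S_r$.
\end{itemize}
Whenever a part of a frame has at least two nodes and carries a hierarchy, we require that the hierarchy and the frame give it the same sides. There is no such requirement in a chain. Every cycle cut instance has a hierarchy of chains on $V_n\setminus\{v\}$, for any node $v$.

The sides of a member $S_i$ of a chain may cut across its two links. Name them $A,B$ so that $a_i:=x(A\cap L_{i-1})\le\frac12$, and put
\[
X_i^-:=A\cap L_{i-1},\qquad X_i^+:=B\cap L_i .
\]
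Both sets have value $a_i$, and $A=X_i^-\cup(L_i\setminus X_i^+)$. If $S_i$ is a single node, put $X_i^-=X_i^+=\emptyset$ and $a_i=0$. The chain is \emph{critical} if
\begin{equation}\label{crit}
k=2,\qquad x(X_1^+\cap X_2^-)>0\qquad\text{and}\qquad x(X_1^+\cup X_2^-)<\tfrac12 .
\end{equation}
A hierarchy is \emph{regular} if it has no critical chain. A chain is never critical if it has three or more members, or if a member is a single node, or if $x$ is half-integer.

\begin{theorem}\label{main}
Let $x\in S^n$ satisfy one of the following.
\begin{itemize}
\item[(a)] For some node $v$, the set $V_n\setminus\{v\}$ has a regular hierarchy.
\item[(b)] There is a $Q$-frame, with $Q$ cubic and $2$-edge-connected, all of whose parts have regular hierarchies.
\item[(c)] There is a $Q$-frame, with $Q$ $4$-regular, all of whose parts have regular hierarchies, and $x(\delta(U))\ge3$ whenever $U$ and $V_n\setminus U$ are both unions of at least two parts.
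\end{itemize}
Then $\frac43x\in T^n$.
\end{theorem}

Case (a) contains the half-integer cycle cut instances. Case (b) contains the triangle points: the parts are the node sets of the maximal paths of $1$-edges. The theorem also allows the two structures to be nested in each other to any depth.

No assumption is made on the entries of $x$. As far as we know, Conjecture~\ref{conj} had not been verified for any class of vertices of $S^n$ with unbounded denominators. The theorem does not cover all cycle cut instances, because of critical chains, and it does not cover all half-integer points.

The idea of passing a distribution of parity patterns down a hierarchy is due to \cite{JKW}, where a half-integer cut has four edges and the patterns form a finite Markov chain. Our cuts have arbitrarily many edges. We describe the patterns through the classical correspondence between $\mathbb{Z}_2^2$-flows and triples of even subgraphs (see \cite{Ja}). Cubic frames are treated by adapting the perfect matching construction of \cite{BC}, and $4$-regular frames by the greedy algorithm of \cite{BS}.

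Section~\ref{tools} develops the tools. Section~\ref{bounds} proves Theorem~\ref{main} and constructs the vertices with large denominators. Section~\ref{alg} gives an algorithm for hierarchies of chains.

\section{Polyhedral Preliminaries and Probabilistic Tools}\label{tools}

We use three known results.

\begin{itemize}
\item[(E)] \cite{Ed} A $2$-edge-connected cubic multigraph has a probability distribution on its perfect matchings in which every edge has probability $\frac13$.
\item[(T)] \cite{HK,Wo} A nonnegative vector on the edges of a multigraph, in which every cut has value at least $2$, dominates a convex combination of spanning trees.
\item[(G)] \cite[Section 4]{BS} Let $G$ be a $2$-edge-connected cubic graph with edge costs, and $M$ a perfect matching whose complement consists of $4$-cycles, called \emph{squares}. Suppose some squares have been replaced by one of their two perfect matchings and the graph is connected. Then any other square can be so replaced without disconnecting the graph. The \emph{greedy algorithm} treats the squares in nonincreasing order of the cost difference of their two matchings, and keeps the cheaper matching unless this disconnects the graph. However ties are broken, it returns a cheapest Hamiltonian cycle containing $M$.
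\end{itemize}

Additional independent randomness is always assumed to be available. To \emph{draw from} an edge set $B$ means to choose $e\in B$ with probability $x_e/x(B)$.

\subsection{Colourings and Extensions}

Let $K:=\mathbb{Z}_2^2$, and let $\Lambda$ be the set of the three nonzero linear maps $K\to\mathbb{Z}_2$. A nonzero element of $K$ is mapped to $1$ by exactly two members of $\Lambda$. Conversely, a function $\Lambda\to\mathbb{Z}_2$ that takes the value $1$ an even number of times is the evaluation at an element of $K$. For a colouring $\varphi$ of edges by elements of $K$, write $\varphi(F):=\sum_{e\in F}\varphi(e)$.

Let $S$ be a tight set with sides. A colouring $\varphi:\delta(S)\to K$ is \emph{proper} if the two sides have the same nonzero sum. A random set $O\subseteq\delta(S)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\Prob(e\in O)\le\frac43x_e$ for all $e\in\delta(S)$, and
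\item[(A2)] $O$ is distributed as $\{e:\lambda(\varphi(e))=1\}$, where $\varphi$ is a random proper colouring and $\lambda$ is uniform in $\Lambda$ and independent of $\varphi$.
\end{itemize}
Given (A2), condition (A1) says that $\Prob(\varphi(e)\ne0)\le2x_e$. If $S$ is a single node, admissible just means that $|O|$ is always even.

An \emph{extension} of $O$ is a random multiset $F$ of edges of $E[S]$, distributed jointly with $O$, such that $(S,F)$ is connected, every node of $S$ has even degree in $F+O$, and each edge $e$ has expected multiplicity at most $\frac43x_e$ in $F$. We call $S$ \emph{good} if every admissible $O$ has an extension. Single nodes are good.

\begin{lemma}\label{glue}
Let $S$ be partitioned into good sets $S_i$. Let $O\subseteq\delta(S)$ be random, and let $F_0$ be a random multiset of edges between different sets $S_i$. Suppose that
\begin{itemize}
\item[(i)] $F_0$ is connected and spanning when the sets $S_i$ are contracted;
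\item[(ii)] each edge $e$ has expected multiplicity at most $\frac43x_e$ in $F_0$;
\item[(iii)] for each $i$, the set $O_i$ of edges of $\delta(S_i)$ with odd multiplicity in $F_0+O$ is admissible.
\end{itemize}
Then $O$ has an extension. For $S=V_n$ and $O=\emptyset$, the conclusion is that $\frac43x\in T^n$.
\end{lemma}

\begin{proof}
For each $i$ fix an extension $F_i$ of $O_i$. Sample $(O,F_0)$, and then sample each $F_i$ from its conditional distribution given $O_i$. Each pair $(O_i,F_i)$ has the required joint distribution, so $F_0+\sum_iF_i$ is an extension. For $S=V_n$ it is a random tour with expectation at most $\frac43x$. \qed
\end{proof}

\subsection{Two Copies from a Link}

A \emph{pair} from a link is a multiset of two of its edges. We call its elements \emph{copies}; they may be copies of the same edge.

\begin{lemma}\label{pair}
Let $x(L)=1$ and $X,Y\subseteq L$. Let $\mathcal{A},\mathcal{B}$ be events with
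\[
\Prob(\mathcal A)=2x(X),\qquad \Prob(\mathcal B)=2x(Y),\qquad \Prob(\mathcal A\cap\mathcal B)\ge2x(X\cap Y).
\]
There is a random pair from $L$ with $2x_e$ copies of each edge $e$ in expectation, which has exactly one copy in $X$ on $\mathcal A$ and none otherwise, and exactly one copy in $Y$ on $\mathcal B$ and none otherwise.
\end{lemma}

\begin{proof}
Put $Z:=L\setminus(X\cup Y)$, and choose an event $\mathcal C\subseteq\mathcal A\cap\mathcal B$ of probability $2x(X\cap Y)$. Draw the two copies from the following sets.
\[
\begin{array}{c|c|c|c|c}
\mathcal C&(\mathcal A\cap\mathcal B)\setminus\mathcal C&\mathcal A\setminus\mathcal B&\mathcal B\setminus\mathcal A&\text{otherwise}\\\hline
\ X\cap Y,\ Z\ &\ X\setminus Y,\ Y\setminus X\ &\ X\setminus Y,\ Z\ &\ Y\setminus X,\ Z\ &\ Z,\ Z
\end{array}
\]
The expected number of draws from each of $X\cap Y$, $X\setminus Y$ and $Y\setminus X$ is twice the value of that set. There are two draws in all, so the same holds for $Z$. In particular, a draw from an empty set has probability zero. \qed
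\end{proof}

\subsection{Hamiltonian Cycles in $4$-Regular Frames}

Given a frame with $Q$ $4$-regular, replace each node of $Q$ by a square according to its cyclic order. The resulting cubic graph $G$ is $2$-edge-connected. The edges of $Q$ form a perfect matching $M$ of $G$ and correspond to the parts. The edges of the squares correspond to the bundles.

\begin{lemma}\label{ham}
Under the cut condition of Theorem~\ref{main}(c), there is a random Hamiltonian cycle $H\supseteq M$ of $G$ with $\Prob(B\in H)\le\frac43x(B)$ for every bundle $B$.
\end{lemma}

\begin{proof}
By separation, it suffices to find, for any nonnegative costs $c$ on the bundles, a Hamiltonian cycle $H\supseteq M$ with $c(H)\le\frac43\sum_Bc_B\,x(B)$.

At square $v$, let the \emph{cheap} matching cost $m_v$ and the \emph{expensive} one $m_v+w_v$, where $w_v\ge0$. Let $y_v$ be the common value of the two bundles of the expensive matching. Then $\sum_Bc_B\,x(B)=\sum_v(m_v+y_vw_v)$.

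For a set $R$ of squares, let $\kappa$ be the number of components of the graph obtained by deleting the expensive matchings of the squares in $R$. Every component contains at least two edges of $M$. So if $\kappa\ge2$, the bundles leaving any component have total value at least $3$. The deleted bundles have total value $2y(R)$, and each leaves at most two components. Hence $3\kappa\le4y(R)$ if $\kappa\ge2$, and in every case
\[
\kappa-1\le\tfrac43y(R).
\]

Some Hamiltonian cycle containing $M$ uses at most $\kappa-1$ expensive matchings in $R$. Indeed, while the graph is disconnected, some square of $R$ has its two remaining edges in different components. These edges are not bridges, since contracting the intact squares makes all degrees even. Switching to the other matching of this square therefore merges the two components. After $\kappa-1$ switches the graph is connected, and (G) completes it to a Hamiltonian cycle.

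Let $H$ be the output of the greedy algorithm, and let $R$ be any initial segment of its order. Consider the costs that charge $1$ for each expensive matching in $R$ and $0$ for everything else. The same run is a valid greedy run for these costs. So $H$ uses at most $\frac43y(R)$ expensive matchings in $R$. Since $w$ is nonincreasing along the order, summation by parts gives $c(H)\le\sum_vm_v+\frac43\sum_vy_vw_v$. \qed
\end{proof}

\section{The Four-Thirds Bound for Regular Hierarchies}\label{bounds}

The main step is to pass a proper colouring through a chain.

\begin{lemma}\label{chain}
If $S$ has a chain that is not critical and whose members are good, then $S$ is good.
\end{lemma}

\begin{proof}
Let $O$ be admissible, given by $(\varphi,\lambda)$. Put $\sigma:=\varphi(L_0)=\varphi(L_k)\ne0$, and let $\tau,\tau'$ be the other two nonzero elements of $K$, so that $\tau+\tau'=\sigma$.

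Independently of $\lambda$, we shall choose a pair from each of $L_1,\dots,L_{k-1}$, and colour one copy $\tau$ and the other $\tau'$. We extend $\varphi$ by giving each edge the sum of the colours of its copies. Then $\varphi(L_i)=\sigma$ for all $i$. Both sides of a member $S_i$ with $|S_i|\ge2$ have sum $\varphi(X_i^-)+\sigma+\varphi(X_i^+)$. So we need
\begin{equation}\label{need}
\varphi(X_i^-)+\varphi(X_i^+)\ne\sigma\qquad(i=1,\dots,k).
\end{equation}

\smallskip\noindent\emph{Choosing the pairs.}
Put $p:=\varphi(X_1^-)$ and $q:=\varphi(X_k^+)$. By (A1) and the union bound, $\Prob(p=\sigma)\le2a_1$ and $\Prob(q=\sigma)\le2a_k$. We apply Lemma~\ref{pair} to each $L_i$, $1\le i\le k-1$, with $X=X_i^+$, $Y=X_{i+1}^-$ and events $\mathcal A_i,\mathcal B_i$ of probabilities $2a_i$ and $2a_{i+1}$. We choose these events so that
\[
\mathcal A_1\supseteq\{p=\sigma\},\qquad \mathcal B_{k-1}\supseteq\{q=\sigma\}.
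\]

If $k\ge3$, at most one of the two events of each link is prescribed. Choose them so that one contains the other. Their intersection then has probability $2\min(a_i,a_{i+1})\ge2x(X\cap Y)$, as the lemma requires.

If $k=2$, then (\ref{crit}) fails. Either $x(X\cap Y)=0$ and there is nothing to check, or $x(X\cup Y)\ge\frac12$ and
\[
\Prob(\mathcal A_1\cap\mathcal B_1)\ge2x(X)+2x(Y)-1\ge2x(X\cap Y).
\]

\smallskip\noindent\emph{Colouring the pairs.}
Fix the colours on $\delta(S)$ and the pairs. Each set $X_i^\pm$ that lies in one of $L_1,\dots,L_{k-1}$ contains at most one copy. Its sum is $0$ if it contains none. Otherwise its sum is $\tau$ or $\tau'$, and either can be obtained by colouring the pair suitably.

Call $S_i$ \emph{active} if both $\varphi(X_i^-)$ and $\varphi(X_i^+)$ lie in $\{\tau,\tau'\}$. This does not depend on how the pairs are coloured. For an active member, (\ref{need}) says that the two sums are equal. An inactive member could violate (\ref{need}) only if its two sums were $0$ and $\sigma$. The sum $\sigma$ can occur only as $p$ or $q$, and then the other set contains a copy, by the choice of $\mathcal A_1$ and $\mathcal B_{k-1}$. So inactive members always satisfy (\ref{need}).

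\smallskip\noindent
Case 1: some $S_j$ is inactive. Colour $L_1,\dots,L_{j-1}$ in this order, so that $L_i$ satisfies the condition of $S_i$. Colour $L_{k-1},\dots,L_j$ in this order, so that $L_i$ satisfies the condition of $S_{i+1}$. Then (\ref{need}) holds for all members.

\smallskip\noindent
Case 2: all members are active. Colour $L_1,\dots,L_{k-1}$ from left to right so that the conditions of $S_1,\dots,S_{k-1}$ hold. Choose $\tau$ or $\tau'$ with one fair coin. In every link, replace the pair by two copies of the edge whose copy has the chosen colour, and colour the new copies $\tau$ and $\tau'$. The expected number of copies of each edge is unchanged.

For $1<i<k$, the copies in $X_i^-$ and $X_i^+$ had the same colour. So these two sets now both have sum $\sigma$ or both have sum $0$. For $S_1$ and $S_k$, one of the two sums is in $\{\tau,\tau'\}$ and the other is in $\{0,\sigma\}$. Again (\ref{need}) holds for all members.

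\smallskip\noindent\emph{Taking the edges.}
Let $F_0$ consist of the copies whose colour is mapped to $1$ by $\lambda$. Since $\lambda$ cannot vanish on both $\tau$ and $\tau'$, the multiset $F_0$ meets each of $L_1,\dots,L_{k-1}$. Each copy is taken with probability $\frac23$, so $e$ has expected multiplicity $\frac43x_e$.

The multiplicity of $e$ has parity $\lambda(\varphi(e))$. Since $\varphi(\delta(S_i))=0$, every $O_i$ has even size, and by (\ref{need}) every $O_i$ is admissible. Lemma~\ref{glue} applies. \qed
\end{proof}

We turn to cubic frames. Draw a \emph{representative} edge from each bundle, independently. Given a perfect matching $J$ of $Q$, the \emph{triangle rule} at a node $v$ takes the representatives of the two bundles at $v$ that belong to $S_h$, where $h$ is the edge of $J$ at $v$. These two edges connect the three parts at $v$.

\begin{lemma}\label{rule}
Let $J$ be distributed as in (E), independently of the representatives. The triangle rule at $v$ takes each edge $e$ of a bundle at $v$ with probability $\frac43x_e$. If the rule is applied at both ends of $h$, then the set $O_h$ of edges taken from $\delta(S_h)$ is admissible.
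\end{lemma}

\begin{proof}
An edge $e$ is a representative with probability $2x_e$, and is then taken with probability $\frac23$.

Fix the representatives $a,b$ on one side of $S_h$ and $c,d$ on the other. If $h\in J$, which has probability $\frac13$, then $O_h=\{a,b,c,d\}$. Otherwise $O_h$ has one edge on each side. Each of $a,b,c,d$ is the only edge of $O_h$ on its side with probability $\frac13$. Hence the outcomes $\{a,c\}$ and $\{b,d\}$ are equally likely, and so are $\{a,d\}$ and $\{b,c\}$.

This distribution arises from a mixture of the colourings $(\tau,\tau',\tau,\tau')$ and $(\tau,\tau',\tau',\tau)$ of $(a,b,c,d)$, where $\tau,\tau'$ are distinct and nonzero and all other edges have colour $0$. Both colourings are proper. \qed
\end{proof}

\begin{lemma}\label{triangle}
If $S$ has a decomposition of type (ii) whose members are good, then $S$ is good.
\end{lemma}

\begin{proof}
Let $O$ be admissible, given by $(\varphi,\lambda)$, and let $\sigma$ be the sum of a side. Let $V_n\setminus S=S_r$ with $r=st$. Draw representatives from the bundles inside $S$.

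Sample $J$ from the distribution in (E), conditioned on $r\in J$ if $\lambda(\sigma)=0$, and on $r\notin J$ otherwise. As $\Prob(\lambda(\sigma)=0\mid\varphi)=\frac13$, the matching $J$ has the distribution in (E) and is independent of $\varphi$. Apply the triangle rule at all nodes other than $s$ and $t$. This already connects the members, because $Q-s-t$ is connected and every edge other than $r$ has an end in it.

Let $r,h_1,h_2$ be the edges at $s$, and let $B_i$ be the bundle between $S_r$ and $S_{h_i}$. Take the representative $g$ of the third bundle at $s$ if and only if
\begin{equation}\label{parity}
\lambda(\varphi(B_1))+[h_1\notin J]=1\pmod 2,
\end{equation}
where $[\,\cdot\,]$ denotes the indicator. Exactly two edges at $s$ are outside $J$, and $\lambda(\varphi(B_1))+\lambda(\varphi(B_2))=[r\notin J]$. So (\ref{parity}) is equivalent to the same condition with index $2$. Proceed in the same way at $t$, and let $F_0$ be the set of all edges taken. For every member $S_h$, each side now meets $F_0+O$ in an odd number of edges exactly when $h\notin J$.

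Lemma~\ref{rule} covers the members $S_h$ with $h$ not incident to $s$ or $t$. By symmetry it remains to consider $h_1=sv$, where $v\notin\{s,t\}$. Fix $\varphi$ and the representatives. Let $c,d$ be the representatives on the side of $S_{h_1}$ at $v$. Let $\omega\in\{c,d,cd\}$ record which of them are taken. Each value of $\omega$ has probability $\frac13$, and $\omega=cd$ exactly when $h_1\in J$.

Write $\Lambda=\{\lambda_0,\lambda_1,\lambda_2\}$ with $\lambda_0(\sigma)=0$, and put $\theta:=\Prob(\omega=c\mid r\in J)$. The conditional distribution of $\omega$ given $\lambda$ is
\[
\begin{array}{c|ccc}
&\quad c\quad&\quad d\quad&\quad cd\quad\\\hline
\lambda_0&\theta&1-\theta&0\\
\lambda_1&(1-\theta)/2&\theta/2&1/2\\
\lambda_2&(1-\theta)/2&\theta/2&1/2
\end{array}
\]
This matrix is doubly stochastic. So $(\lambda,\omega)$ is distributed as $(\lambda,\pi(\lambda))$, for a random bijection $\pi$ independent of $\lambda$.

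Fix $\pi$ and let $\lambda$ range over $\Lambda$. Each of $c,d$ is taken twice, and $h_1\notin J$ holds twice. Each edge of $B_1$ is in $O$ an even number of times. By (\ref{parity}), the edge $g$ is also taken an even number of times. Hence the three outcomes on $\delta(S_{h_1})$ come from one colouring. It is proper, because each side is odd exactly when $h_1\notin J$.

In particular, $g$ is taken with probability at most $\frac23$ once it is the representative. This gives the remaining bounds in (A1) and in Lemma~\ref{glue}(ii), and that lemma applies. \qed
\end{proof}

By induction, Lemmas~\ref{chain} and~\ref{triangle} show that every tight set with a regular hierarchy is good.

\begin{proof}[of Theorem~\ref{main}]
In each case we apply Lemma~\ref{glue} with $S=V_n$.

(a) Draw one edge from each side of $V_n\setminus\{v\}$. With probability $\frac23$ take both edges once, and otherwise take both twice. The expected multiplicity of $e$ is $\frac43x_e$. The set of odd edges is admissible: give the two drawn edges the same nonzero colour, and all others colour $0$.

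(b) Apply the triangle rule at every node of $Q$, and use Lemma~\ref{rule}.

(c) Let $H$ be given by Lemma~\ref{ham}, and put $z_B:=2x(B)-\Prob(B\in H)\ge\frac23x(B)$. Consider the multigraph whose nodes are the parts and whose edges are the bundles. The cycle $H$ uses two bundles at each part, so the cut around a single part has $z$-value $4-2=2$. Every other cut has $z$-value at least $\frac23\cdot3=2$. By (T) there is a random spanning tree $T$ of this multigraph with $\Prob(B\in T)\le z_B$.

Draw a representative from each nonempty bundle. With probability $\frac23$ take the representatives of $H$ once, and otherwise take those of $T$ twice. A bundle $B$ has expected multiplicity at most
\[
\tfrac23\Prob(B\in H)+\tfrac23z_B=\tfrac43x(B),
\]
shared among its edges in proportion to $x$. The odd edges at each part are admissible: give the representatives of $H$ one nonzero colour, and all other edges colour $0$. \qed
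\end{proof}

The standard examples with gap tending to $4/3$ are triangle points, and the $k$-donuts of \cite{BS} are half-integer cycle cut instances \cite{JKW}. So Theorem~\ref{main} is tight.

\begin{corollary}
The integrality gap is exactly $4/3$ over the metric instances whose subtour LP has an optimal solution covered by Theorem~\ref{main}.
\end{corollary}

Our class is not contained in the convex hull of the half-integer points, or of the points with any other bounded denominator.

\begin{proposition}
For every $j\ge3$, the polytope $S^{6j+1}$ has a vertex that satisfies Theorem~\ref{main}(a) and has an entry equal to $2^{-j}$.
\end{proposition}

\begin{proof}
Take a root $r$ and sets $D_1,\dots,D_j$, and put $\varepsilon_i:=2^{i-1-j}$. Each $D_i$ has six nodes $u_1,v_1,u_2,v_2,u_3,v_3$. Inside $D_i$, give
\begin{itemize}
\item value $1$ to $u_1v_1$, $u_2v_2$ and $u_3v_3$;
\item value $\varepsilon_i$ to $v_1u_2$ and $v_2u_3$;
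\item value $1-\varepsilon_i$ to $u_1v_2$ and $u_2v_3$.
\end{itemize}
For $i<j$, join both $u_1$ and $v_3$ of $D_i$ to $v_1$ of $D_{i+1}$ with value $\varepsilon_i$. Join $v_1$ of $D_i$ to $u_3$ of $D_{i+1}$ with value $1-2\varepsilon_i$. Finally, join $r$ to $v_1$ and $u_3$ of $D_1$ with values $\varepsilon_1$ and $1-\varepsilon_1$, and to $u_1$ and $v_3$ of $D_j$ with value $\frac12$ each.

All degrees are $2$. The sets $D_i$ form a chain on $V_n\setminus\{r\}$. Each $D_i$ is a chain of three sets $\{u_l,v_l\}$, and each of these is a chain of two nodes. No chain is critical.

Drawing one edge from every link between two members of a chain gives a spanning tree of $V_n\setminus\{r\}$ with marginals $x$. So $x(E[U])\le|U|-1$ for all nonempty $U\subseteq V_n\setminus\{r\}$. With the degree equations, this gives $x\in S^n$.

Let $x'$ lie in the smallest face of $S^n$ containing $x$. It vanishes outside the support of $x$, and all links have $x'$-value $1$, since the members and the unions of consecutive members stay tight. Let $\varepsilon$ be the $x'$-value entering $D_i$ at $v_1$ from the preceding link, so that $1-\varepsilon$ enters at $u_3$.

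The degree equations at $u_3,v_2,u_1$ give values $\varepsilon,1-\varepsilon,\varepsilon$ to $v_2u_3$, to $u_1v_2$, and to the edge leaving $D_i$ at $u_1$. The link $\{u_1v_2,v_1u_2\}$ gives $x'(v_1u_2)=\varepsilon$. The equations at $u_2,v_3$ then give $1-\varepsilon$ to $u_2v_3$, and $\varepsilon$ to the edge leaving $D_i$ at $v_3$. Thus $\varepsilon$ doubles from each $D_i$ to the next, and in $D_j$ we have $2\varepsilon=1$. Hence $x'=x$. \qed
\end{proof}

We close this section with the place where the argument stops. In a critical chain, the events $\{p=\sigma\}$ and $\{q=\sigma\}$ both need a copy from the same link. Conditions (A1) and (A2) do not force them to overlap as much as Lemma~\ref{pair} requires.

It would be enough to know that $\Prob(\varphi(Y)=\sigma)\le x(Y)$ for every subset $Y$ of a side, where (A1) gives $2x(Y)$. We do not know how to maintain this stronger inequality. Doing so would prove Conjecture~\ref{conj} for all cycle cut instances.

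\section{A Related Algorithm}\label{alg}

For hierarchies of chains the proof gives a single colouring of the whole graph, and it can be carried out explicitly.

\begin{theorem}
Let a rational point $x\in S^n$, a metric $c$, and a regular hierarchy of chains on $V_n\setminus\{v\}$ be given. A Hamiltonian cycle of cost at most $\frac43cx$ can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
We process the chains from the top down and maintain an explicit convex combination of \emph{terms}. A term specifies a pair from every link processed so far, together with the colours already assigned. The invariant is that each processed edge $e$ has $2x_e$ copies on average, and that in every term the colouring is proper for each set whose boundary has been coloured.

Start by drawing one edge from each side of $V_n\setminus\{v\}$. Take two copies of each, and colour them with the same two distinct nonzero elements in both sides.

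For a chain, choose the pairs one link at a time as in Lemma~\ref{chain}. Each step splits a term into polynomially many terms. The bounds on $\Prob(p=\sigma)$ and $\Prob(q=\sigma)$ use only the invariant. The requirement that $p=\sigma$ or $q=\sigma$ be met by a copy is a property of the individual terms. Then colour the pairs, which splits each term into at most two.

After every step, use linear programming to keep at most $|E_n|+1$ of the terms, with the same average number of copies of each edge. The new coefficients form a basic solution of a system with matrix entries in $\{0,1,2\}$ and right-hand side taken from $2x$ and $1$. So their size stays polynomial.

At the end, each term and each $\lambda\in\Lambda$ give a tour, consisting of the copies whose colour is mapped to $1$. The three tours of a term cover each copy exactly twice. Their average cost over the convex combination is therefore $\frac43cx$. Shortcut the cheapest of them. \qed
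\end{proof}

\end{document}
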